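\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}
\subjclass[2020]{Primary: 14F42. Secondary: 18G80, 55P42, 14G35}
\keywords{Tensor triangular geometry, stable motivic homotopy theory, rigidity, nearby cycles}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\DM}{\mathrm{DM}}
\newcommand{\Ss}{\mathscr{S}}
\newcommand{\Cc}{\mathscr{C}}
\newcommand{\Pp}{\mathscr{P}}
\newcommand{\Qq}{\mathscr{Q}}
\newcommand{\Jj}{\mathscr{J}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Spc}{\operatorname{Spc}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\Aut}{\operatorname{Aut}}
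\newcommand{\RE}{\operatorname{Re}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{question}[equation]{Question}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}
\title{Primes and places in stable motivic homotopy theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F\subsetneq F'$ be algebraically closed fields. Heller and Ormsby asked whether base change identifies the Balmer spectra of the categories of compact motivic spectra over $F$ and $F'$. We show that it never does, and for every prime number $p$ invertible in $F$ we determine exactly which points of characteristic $p$ are rigid. A prime coming from a classical Morava $K$-theory has a unique lift to $F'$. Every other prime has $2^{|F'|}$ lifts. Consequently, over $\CC$, every non-classical prime of positive characteristic in the cellular category lies under $2^{2^{\aleph_0}}$ primes of the full category, and $\Aut(\CC)$ acts faithfully on the spectrum. The proof factors the Bott map by means of an isogeny of elliptic curves, and degenerates the isogeny at the places of $F'$ over $F$.
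\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

By the thick subcategory theorem of Hopkins and Smith \cite{HS}, the primes of the category of finite spectra are given by the Morava $K$-theories. The corresponding problem in motivic homotopy theory is to describe Balmer's spectrum $\Spc(\SH(F)^c)$, where $\SH(F)^c$ is the category of compact motivic spectra over a field $F$. Heller and Ormsby \cite{HO} proved that the comparison map
\[
\rho^\bullet:\Spc(\SH(F)^c)\longrightarrow \Spec^h(K^{MW}_*(F))
\]
is surjective, and they outlined a program for computing its source. The first step of the program is a rigidity question \cite[Question 7.1]{HO}: does an extension of algebraically closed fields, or of real closed fields, induce a homeomorphism of spectra?

For algebraically closed fields there are good reasons to hope so. The rational part of the spectrum is expected to be a single point. On torsion objects of order prime to the characteristic, base change is fully faithful, by the theorem of R\"ondigs and {\O}stv{\ae}r \cite{RO} which extends Suslin's rigidity theorem.

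To state our answer, let $F$ be algebraically closed and let $p$ be a prime number invertible in $F$. A prime $\Pp$ has \emph{characteristic $p$} if it does not contain the Moore spectrum $S^0/p$. Write $\RE$ for $p$-adic \'etale realization; for $F\subseteq\CC$ this is $p$-completed Betti realization. The \emph{topological primes} of characteristic $p$ are
\[
\{X\in \SH(F)^c\mid K(n)_*\RE(X)=0\},\qquad 1\le n\le\infty,
\]
where $K(n)$ is Morava $K$-theory at $p$ and $K(\infty)=H\FF_p$. Our main theorem says that rigidity characterizes them.

\begin{theorem}\label{thm:main}
Let $i:F\hookrightarrow F'$ be a proper extension of algebraically closed fields, let $p$ be invertible in $F$, and let $\Pp\in\Spc(\SH(F)^c)$ have characteristic $p$. Consider the fiber over $\Pp$ of
\[
\Spc(i^*):\Spc(\SH(F')^c)\longrightarrow\Spc(\SH(F)^c).
\]
\begin{enumerate}[(1)]
\item If $\Pp$ is topological, the fiber is a single point.
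\item If $\Pp$ is not topological, the fiber has cardinality $2^{|F'|}$, and $\Aut(F'/F)$ acts faithfully on it.
\end{enumerate}
\end{theorem}

The theorem applies to every prime of characteristic $p$, although no list of these primes is known. The cardinality in (2) is the largest possible, since $\SH(F')^c$ has at most $|F'|$ isomorphism classes of objects.

\begin{corollary}\label{cor:never}
If $i:F\hookrightarrow F'$ is any proper extension of algebraically closed fields or of real closed fields, then $\Spc(\SH(F')^c)\to\Spc(\SH(F)^c)$ has a fiber of cardinality $2^{|F'|}$.
\end{corollary}

Theorem \ref{thm:main} also has consequences for a single field. It measures, prime by prime, the difference between $\SH(F)^c$ and its cellular subcategory $\Cc(F)$. We call a prime of $\Cc(F)$ topological if it is the restriction of a topological prime.

\begin{theorem}\label{thm:cell}
Let $F$ be algebraically closed and not algebraic over its prime field, and let $p$ be invertible in $F$.
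\begin{enumerate}[(1)]
\item The fiber of $\Spc(\SH(F)^c)\to\Spc(\Cc(F))$ over a prime of characteristic $p$ is a single point if that prime is topological, and has cardinality $2^{|F|}$ otherwise.
\item The fibers of $\rho^\bullet$ over $([F^\times],\eta,p)$ and over $([F^\times],2)$ have cardinality $2^{|F|}$.
\end{enumerate}
\end{theorem}

The fiber over $([F^\times],2)$ is the $\eta$-periodic part of the spectrum, which \cite{HO} shows to be nonempty and singles out as mysterious. In Section \ref{sec:fibers} we also prove that an uncountable algebraically closed field of given characteristic is determined by the topological space $\Spc(\SH(F)^c)$, and that $\Aut(\CC)$ acts faithfully on $\Spc(\SH(\CC)^c)$.

\begin{remark}
We do not classify the primes of $\SH(F)^c$. We also prove nothing about primes of characteristic zero, or of characteristic equal to that of $F$; see Section \ref{sec:q}.
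\end{remark}

Here is the idea of the proof. A prime of characteristic $p$ is topological exactly when it contains the cone of a Bott map $S^1/p\to S^\alpha/p$. Given an isogeny $\varphi$ of degree $p$ between elliptic curves over $F'$, we factor a Bott map as
\[
S^1/p\xrightarrow{\ a\ }W\xrightarrow{\ b\ }S^\alpha/p,
\]
where $W$ is the part of the cofiber of $\varphi$ which carries its first homology. At a place of $F'$ where the curves become Tate curves, the kernel of $\varphi$ comes either from the period lattice or from $\mu_p\subset\Gm$. Nearby cycles kill $\cone(a)$ in the first case and $\cone(b)$ in the second. For each place we find a lift of $\Pp$ containing the objects so killed. Given two different places, we can choose $\varphi$ to be of the first kind at one and of the second kind at the other. A common lift would then contain $\cone(ba)$, and so would be topological.

Several earlier works bear on these results. Joachimi \cite{Joa} studied thick ideals through realization functors, Gheorghe \cite{Ghe} constructed exotic cellular field spectra, and Gallauer \cite{Gal} computed the spectrum of Tate motives over certain algebraically closed fields. Beyond the cellular category, Vishik \cite{Vis1,Vis2} and Du and Vishik \cite{DV} constructed and studied isotropic primes. Du and Vishik show that $\Spc(\SH(\RR)^c)$ has $2^{2^{\aleph_0}}$ points, which already rules out rigidity for the extension of real closed fields $\overline{\QQ}\cap\RR\subset\RR$. Their primes are distinguished by varieties without rational points, and over an algebraically closed field the construction gives just one prime for each Morava $K$-theory.

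Part (1) of Theorem \ref{thm:main} is a short deduction from the comparison theorem of Levine \cite{Lev} and Zargar \cite{Zar}. It is a form of the principle that inverting the Bott element is \'etale localization, which goes back to Thomason and is proved for motivic spectra in \cite{BEO}. The new content is part (2). The use of nearby cycles in motivic homotopy theory is due to Ayoub \cite{Ay}, and the description of the proof above is guided by his rigid analytic motives \cite{AyRig}. We need only the functor $s^*j_*$, which lets us work in all characteristics at once.

\subsection*{Outline}
Section \ref{sec:prelim} collects the results we quote. In Section \ref{sec:top} we characterize the topological primes and prove that they are rigid. In Section \ref{sec:isog} we factor the Bott map. In Section \ref{sec:places} we attach a thick ideal to each place and establish its two main properties. Section \ref{sec:fibers} contains the proofs of the statements above, and Section \ref{sec:q} lists some questions.

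\subsection*{Notation}
\begin{itemize}
\item As in \cite{HO}, all fields have characteristic different from $2$. The prime number $p$ is invertible in every field considered.
\item $S^{m+n\alpha}=(S^1)^{\wedge m}\wedge(\mathbb{A}^1\smallsetminus 0)^{\wedge n}$, and $X/p$ is the cone of $p$ on $X$.
\item $\Cc(F)\subseteq\SH(F)^c$ is the thick subcategory generated by the spheres $S^{m+n\alpha}$.
\item $\Ss(B)=\SH(B)_{(p)}$ is the stable $\infty$-category of $p$-local motivic spectra over a scheme $B$.
\item $X^\vee$ is the dual of $X$, and $\langle\,\cdots\rangle$ denotes the thick tensor ideal generated by a collection of objects.
\item $c$ is the constant functor from spectra to $\Ss(F)$, and $\Gamma$ is its right adjoint.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Tensor triangular geometry}
We use Balmer's spectrum as defined in \cite{Bal}. Its quasi-compact open subsets are the sets $U(X)=\{\Pp\mid X\in\Pp\}$ \cite[Proposition 2.14]{Bal}. We produce primes with the following lemma.

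\begin{lemma}[{\cite[Lemma 2.2]{Bal}}]\label{lem:exist}
Suppose that a thick tensor ideal is disjoint from a collection of objects which contains the unit and is closed under tensor products. Then it is contained in a prime which is disjoint from that collection.
\end{lemma}

A dualizable object $X$ is a retract of $X\wedge X^\vee\wedge X$. Hence $\langle X\rangle=\langle X^\vee\rangle$, and if $X\neq0$ then some prime does not contain $X$.

A prime $\Pp$ of characteristic $p$ contains $S^0/q$ for every prime number $q\ne p$, and $X\in\Pp$ if and only if $X/p\in\Pp$. By \cite[\S3]{Bal}, the primes of characteristic $p$ of $\SH(F)^c$ and of $\Ss(F)^c$ therefore correspond, naturally in $F$. We identify them. By a \emph{torsion spectrum} we mean an object of $\Ss(F)^c$ killed by a power of $p$. Such an object is also compact in $\SH(F)$.

\subsection{Motivic spectra over a base}\label{subsec:six}
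We use the six operations of \cite{Ay,CD}, as extended to non-noetherian schemes in \cite[Appendix C]{Hoy}. All our schemes are quasi-compact and quasi-separated. In particular we need the following facts.
\begin{enumerate}[(S1)]
\item The functor $f_*$ is lax symmetric monoidal and preserves colimits. Hence $A\wedge f_*Y\simeq f_*(f^*A\wedge Y)$ whenever $A$ is a colimit of dualizable objects.
\item If $f$ is proper and finitely presented, then $f_*$ commutes with arbitrary base change and satisfies the projection formula. If $f$ is also smooth, then $f_\sharp$ is $f_*$ composed with the twist by the Thom spectrum of the relative tangent bundle. Suspension spectra of smooth proper schemes are dualizable.
\item (Continuity.) Let $B=\lim B_\lambda$ be a cofiltered limit with affine transition maps. Then $\Ss(B)^c$ is the colimit of the categories $\Ss(B_\lambda)^c$. For $X$ compact and $Y$ arbitrary over some $B_\lambda$, the group $[X_B,Y_B]$ is the colimit of the groups $[X_{B_\mu},Y_{B_\mu}]$.
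\item Over a perfect field $F$, every object of $\Ss(F)^c$ is dualizable \cite[Corollary B.2]{LYZ}.
\end{enumerate}

For a countable field $F$ the category $\SH(F)^c$ has countably many isomorphism classes of objects \cite{NS}. By continuity, every compact object over an arbitrary field descends to a finitely generated subfield. So for every infinite field $F$ there are at most $|F|$ isomorphism classes, and
\begin{equation}\label{eq:bound}
|\Spc(\SH(F)^c)|\le 2^{|F|}.
\end{equation}

\subsection{Motives}\label{subsec:motives}
For the rest of this section $F$ is algebraically closed. Let $M:\Ss(F)\to\DM(F;\ZZ_{(p)})$ be the motive functor, and let $H$ be the ring spectrum representing motivic cohomology with $\ZZ_{(p)}$-coefficients. The right adjoint of $M$ takes $M(X)$ to $H\wedge X$, and $H$ is compatible with field extensions \cite{HKO}. Over an $F$-scheme, $H$ will mean the pullback of this spectrum. The functor $M$ is an equivalence rationally \cite[Corollary 16.2.14]{CD}. We also need a special case of Bachmann's conservativity theorem.

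\begin{theorem}[\cite{BaCons}]\label{thm:cons}
If $X$ is a torsion spectrum over $F$ and $H\wedge X\simeq0$, then $X\simeq 0$.
\end{theorem}

Let $E$ be an elliptic curve over $F$, pointed at the origin. Write $\underline{E}$ for the $p$-localization of the Nisnevich sheaf with transfers represented by $E$. In the homotopy $t$-structure on effective motives, $M(\Sigma^\infty E)$ has homology sheaves $\underline{E}$ in degree $0$ and $\Gm\otimes\ZZ_{(p)}$ in degree $1$ \cite[\S3.4]{Voe}. Truncation thus gives a functorial cofiber sequence
\begin{equation}\label{eq:curve}
\ZZ_{(p)}(1)[2]\longrightarrow M(\Sigma^\infty E)\longrightarrow\underline{E}.
\end{equation}
An isogeny $\varphi$ acts on the first term by its degree. The last term is the Chow motive $h_1(E)$. It satisfies $\underline{E}^\vee(1)[2]\simeq\underline{E}$, and this identifies the transpose of $\varphi$ with the dual isogeny $\hat\varphi$.

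\subsection{\'Etale realization}
The $p$-completed \'etale motivic stable homotopy category of $F$ is the category of $p$-complete spectra \cite{BaEt}. This gives a symmetric monoidal, colimit preserving functor $\RE$ from $\Ss(F)$ to $p$-complete spectra. The composite $\RE\circ c$ is $p$-completion, and $\RE(S^\alpha)\simeq\RE(S^1)$. The mod $p$ cohomology of $\RE(X)$ is the mod $p$ \'etale cohomology of $X$, which is a functor of $M(X)$. If $X$ is a torsion spectrum, then $\RE(X)$ is a finite spectrum.

We call $X$ \emph{acyclic} if $\RE(X)\simeq0$, and we call a map an \emph{\'etale equivalence} if its cone is acyclic. For torsion spectra these notions are invariant under extension of algebraically closed fields, because \'etale cohomology is.

An object is \emph{effective} if it lies in the localizing subcategory generated by the suspension spectra of smooth $F$-schemes. If $X$ is compact, then $S^{n\alpha}\wedge X$ is effective for $n\gg0$. The following homotopical version of the Suslin--Voevodsky theorem is due to Levine in characteristic zero and to Zargar in general.

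\begin{theorem}[\cite{Lev,Zar}]\label{thm:levine}
If $X$ is effective, then the natural map $\Gamma(X/p)\to\RE(X/p)$ is an equivalence.
\end{theorem}

Both sides preserve colimits in $X$, so this is equivalent to the case of suspension spectra of smooth schemes. It implies that $\Gamma(X)\simeq\RE(X)$ for every effective torsion spectrum $X$. Applying this to $X^\vee\wedge Y$ gives the following.

\begin{corollary}\label{cor:lift}
If $X$ and $Y$ are torsion spectra and $X^\vee\wedge Y$ is effective, then $\RE:[X,Y]\to[\RE X,\RE Y]$ is bijective.\hfill\qedsymbol
\end{corollary}

\section{Topological primes}\label{sec:top}

In this section $F$ is algebraically closed.

\begin{defn}
A \emph{Bott map} is an \'etale equivalence $\beta:S^1/p\to S^\alpha/p$.
\end{defn}

Bott maps exist by Corollary \ref{cor:lift}. The next proposition applies to every one of them.

\begin{prop}\label{prop:top}
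Let $\beta$ be a Bott map and let $\Pp$ be a prime of characteristic $p$. The following are equivalent.
\begin{enumerate}[(1)]
\item $\Pp$ is topological.
\item $\Pp$ contains every acyclic torsion spectrum.
\item $\Pp$ contains $\cone(\beta)$.
\end{enumerate}
\end{prop}
\begin{proof}
Clearly (1) implies (2) and (2) implies (3).

Assume (3). Iterating $\beta$ gives maps $\beta^n:S^0/p\to S^{n\alpha-n}/p$ whose cones lie in $\Pp$. Let $X$ be an acyclic torsion spectrum. For $n\gg0$, Corollary \ref{cor:lift} shows that $[X/p,\,S^{n\alpha-n}\wedge X/p]=0$. Thus $X\wedge\beta^n$ is null, and $\Sigma X/p$ is a retract of $X\wedge\cone(\beta^n)$. It follows that $X/p\in\Pp$, so $X\in\Pp$. This proves (2).

Assume (2), and let $X$ be a torsion spectrum. For $n\gg0$, Corollary \ref{cor:lift} provides an \'etale equivalence $c\RE(X)\to S^{n\alpha-n}\wedge X$. Its cone lies in $\Pp$. Hence $X\in\Pp$ if and only if $c\RE(X)\in\Pp$. Now $c^{-1}(\Pp)$ is a prime of the category of finite spectra which does not contain $S^0/p$. By \cite{HS} (see \cite[Corollary 9.5]{BalSSS}), it consists of the $K(m)$-acyclic spectra for some $1\le m\le\infty$. So $\Pp$ contains the same torsion spectra as a topological prime, and is therefore equal to it.
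\end{proof}

\begin{corollary}\label{cor:rigid}
Let $i:F\hookrightarrow F'$ be an extension of algebraically closed fields, and suppose that a prime $\Qq$ of $\SH(F')^c$ lies over a prime $\Pp$ of characteristic $p$. Then $\Qq$ is topological if and only if $\Pp$ is. Exactly one prime lies over each topological prime.
\end{corollary}
\begin{proof}
If $\beta$ is a Bott map over $F$, then $i^*\beta$ is a Bott map over $F'$. The first claim now follows from Proposition \ref{prop:top}. Over either field, the topological primes are distinguished by the constant spectra they contain, and $i^*c\simeq c$. So $\Spc(i^*)$ restricts to a bijection between them.
\end{proof}

\section{Isogenies and the Bott map}\label{sec:isog}

In this section $F$ is again algebraically closed; we will apply the results to the larger field of Theorem \ref{thm:main}. Let $\varphi:E\to E'$ be an isogeny of degree $p$ between elliptic curves over $F$. It is an \'etale cover but not a Nisnevich cover. Let $I_\varphi\subseteq E'$ be its image as a Nisnevich sheaf on smooth $F$-schemes, so that $I_\varphi$ is the colimit of the \v{C}ech nerve of $\varphi$. Put
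\[
T_\varphi=\cone\bigl(\Sigma^\infty I_{\varphi+}\to\Sigma^\infty E'_+\bigr),\qquad D_\varphi=E'/I_\varphi .
\]
Here $D_\varphi$ is the quotient sheaf of abelian groups, regarded as a pointed motivic space. It is killed by $p$, and it underlies the homotopy invariant sheaf with transfers $\underline{D}_\varphi=\operatorname{coker}(\underline{E}\to\underline{E}')$, which we regard as a motive. The \'etale sheafification of $D_\varphi$ is trivial, so $\Sigma^\infty D_\varphi$ is acyclic.

\begin{lemma}\label{lem:bar}
The spectrum $\Sigma^\infty D_\varphi$ lies in the localizing tensor ideal generated by $T_\varphi$.
\end{lemma}
\begin{proof}
The subgroup $I_\varphi$ acts freely on $E'$, so $D_\varphi$ is the colimit of the bar construction $E'\times I_\varphi^{\bullet}$. This maps to the bar construction $E'\times (E')^{\bullet}$, whose colimit is a point. After applying $\Sigma^\infty(-)_+$, the cone in each simplicial degree is a finite extension of smash multiples of $T_\varphi$. Hence the cone of $\Sigma^\infty D_{\varphi+}\to S^0$ lies in the ideal. That cone is the suspension of $\Sigma^\infty D_\varphi$.
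\end{proof}

The next proposition is modeled on the classical descent sequence
\[
0\to E'(K)/\varphi E(K)\to K^\times/(K^\times)^p\to H^1(K,E)[\varphi]\to0
\]
for field extensions $K/F$. The middle term is the value at $K$ of the motive of the cone of a Bott map.

\begin{prop}\label{prop:factor}
There are torsion spectra $Z$ and $Z'$ with the following properties.
\begin{enumerate}[(a)]
\item The ideal $\langle Z,Z'\rangle$ contains the cone of a Bott map.
\item $H\wedge Z$ is a retract of $H\wedge\Sigma^\infty D_\varphi$, and $H\wedge Z'$ is a retract of $H\wedge\Sigma^\infty D_{\hat\varphi}$.
\end{enumerate}
\end{prop}
\begin{proof}
We construct the spectra, compute their motives, and then produce the retractions.

\subsection*{Step 1}
Let $W_0$ be the cone of $\Sigma^\infty\varphi:\Sigma^\infty E\to\Sigma^\infty E'$, and let $N_\varphi$ be the cone of $\varphi:\underline{E}\to\underline{E}'$. From \eqref{eq:curve} we get a cofiber sequence
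\begin{equation}\label{eq:W0}
\ZZ/p(1)[2]\longrightarrow M(W_0)\longrightarrow N_\varphi.
\end{equation}
The motive $N_\varphi$ has homology sheaves $\underline{D}_\varphi$ in degree $0$ and $\ker\varphi\cong\ZZ/p$ in degree $1$. So the compact object $W_0$ is rationally trivial, and hence is a torsion spectrum. It is effective. Since the tangent bundle of an elliptic curve is trivial, (S2) gives $(\Sigma^\infty E_+)^\vee\simeq S^{-1-\alpha}\wedge\Sigma^\infty E_+$, and similarly for $E'$. Therefore $S^\alpha\wedge W_0^\vee$ is effective too.

The finite spectrum $\RE(W_0)$ has integral homology $\ZZ/p$ in degrees $1$ and $2$, and no other homology. By the Hurewicz theorem there is a map $S^1/p\to\RE(W_0)$ which is an isomorphism on $H_1$. Its cofiber is a Moore spectrum $S^2/p$. By Corollary \ref{cor:lift}, the resulting map $\RE(W_0)\to S^2/p$ is the realization of a map
\[
\pi:W_0\longrightarrow S^{1+\alpha}/p.
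\]
Let $W$ be the fiber of $\pi$. Then $\RE(W)\simeq S^1/p$, and both $W$ and $S^\alpha\wedge W^\vee$ are effective. Two more applications of Corollary \ref{cor:lift} give \'etale equivalences
\[
S^1/p\xrightarrow{\ a\ }W\xrightarrow{\ b\ }S^\alpha/p.
\]
Let $b':S^1/p\to S^{2+\alpha}\wedge W^\vee$ be the map $S^{2+\alpha}\wedge b^\vee$, and set
\[
Z=\cone(a),\qquad Z'=\cone(b').
\]
Up to an invertible object $Z'$ is the dual of $\cone(b)$, so $\langle Z'\rangle=\langle\cone(b)\rangle$. The composite $ba$ is a Bott map, and its cone is an extension of $\cone(b)$ by $\cone(a)$. This proves (a).

\subsection*{Step 2}
We show that the composite $M(W)\to M(W_0)\to N_\varphi$ is an equivalence. By \eqref{eq:W0}, it suffices to show that
\[
\ZZ/p(1)[2]\longrightarrow M(W_0)\xrightarrow{M(\pi)}\ZZ/p(1)[2]
\]
is an equivalence. The endomorphism ring of $\ZZ/p(1)[2]$ is $\FF_p$, so it is enough that this composite be nonzero. Both $W$ and $N_\varphi$ have mod $p$ \'etale cohomology only in degrees $1$ and $2$. Hence each of the two maps induces a surjection on mod $p$ \'etale cohomology in degree $3$. For $\ZZ/p(1)[2]$ this group is $\FF_p$, and the claim follows.

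\subsection*{Step 3}
A map $\ZZ/p[1]\to N_\varphi$ is the same as a homomorphism from $\ZZ/p$ to the top homology sheaf $\ker\varphi$. So the cone of any nonzero such map is $\underline{D}_\varphi$. The map $M(a)$ is nonzero because $a$ is an \'etale equivalence. Thus
\[
M(Z)\simeq\underline{D}_\varphi.
\]
By the duality recalled in \S\ref{subsec:motives}, we have $M(S^{2+\alpha}\wedge W^\vee)\simeq N_\varphi^\vee(1)[3]\simeq N_{\hat\varphi}$. The same argument, applied to $b'$, gives
\[
M(Z')\simeq\underline{D}_{\hat\varphi}.
\]

\subsection*{Step 4}
It remains to show that $\underline{D}_\varphi$ is a retract of $M(\Sigma^\infty D_\varphi)$. Indeed, using this for both $\varphi$ and $\hat\varphi$ and applying the right adjoint of $M$ yields (b).

The composite $E\to E'\to D_\varphi$ is constant, so $\Sigma^\infty E'\to\Sigma^\infty D_\varphi$ extends to a map $W_0\to\Sigma^\infty D_\varphi$. Since $\Sigma^\infty D_\varphi$ is effective and acyclic, Theorem \ref{thm:levine} gives
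\[
[S^1/p,\Sigma^\infty D_\varphi]\cong\pi_2\Gamma(\Sigma^\infty D_\varphi/p)=0.
\]
Therefore $W\to W_0\to\Sigma^\infty D_\varphi$ factors through $Z$. By adjunction, the identity of the pointed sheaf $D_\varphi$ defines a map $M(\Sigma^\infty D_\varphi)\to\underline{D}_\varphi$. Consider the composite
\begin{equation}\label{eq:retract}
M(Z)\longrightarrow M(\Sigma^\infty D_\varphi)\longrightarrow\underline{D}_\varphi.
\end{equation}
The maps $M(Z)\leftarrow M(W)\to M(W_0)$ are isomorphisms on homology sheaves in degree $0$. So is the map $M(W_0)\to\underline{D}_\varphi$, because its restriction to $M(\Sigma^\infty E')$ induces the projection $\underline{E}'\to\underline{D}_\varphi$. By Step 3, both ends of \eqref{eq:retract} are concentrated in degree $0$. Hence \eqref{eq:retract} is an equivalence, as required.
\end{proof}

\section{Places and nearby cycles}\label{sec:places}

Fix a proper extension $i:F\hookrightarrow F'$ of algebraically closed fields.

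\subsection{Places}
A \emph{place} of $F'/F$ is a valuation ring $V$ of $F'$ which contains $F$ and for which $F\to V/\mm_V$ is an isomorphism. By Chevalley's extension theorem, every $F$-algebra homomorphism from a subalgebra of $F'$ to $F$ extends to the residue map of a place.

\begin{lemma}\label{lem:places}
\begin{enumerate}[(a)]
\item There are $2^{|F'|}$ places of $F'/F$.
\item For distinct places $V$ and $V'$, there is a nonzero $x\in\mm_V$ with $x^{-1}\in\mm_{V'}$.
\item The group $\Aut(F'/F)$ acts faithfully on the set of places.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Only the lower bound needs proof. If $|F'|>|F|$, then a transcendence basis has cardinality $|F'|$, and every function from it to $\{0,1\}$ extends to a place. Suppose that $|F'|=|F|$. Choose $t\in F'\smallsetminus F$, and for each $u\in F^\times$ choose $y_u\in F'$ with $y_u^p=1+ut$. The elements $1+ut$ are independent in $F(t)^\times/(F(t)^\times)^p$. By Kummer theory, the equations $y_u^p=1+ut$ are therefore a presentation of the $F[t]$-algebra generated by the $y_u$. So we may send $t$ to $0$ and the $y_u$ to arbitrary $p$-th roots of unity. This gives $2^{|F|}$ places.

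(b) If $V\subseteq V'$, then $V$ contains $F+\mm_{V'}=V'$. So distinct places are incomparable. Choose $y\in V\smallsetminus V'$ and $y'\in V'\smallsetminus V$, and take $x=y/y'$.

(c) Suppose that $g(y)\ne y$. By the Nullstellensatz there is a place $V$ containing $y$, $g(y)$ and $(g(y)-y)^{-1}$. If $u\in F$ is the residue of $y$, then $y-u\in\mm_V$ but $g(y-u)\notin\mm_V$.
\end{proof}

Let $X$ be an $F$-scheme with a point $s\in X(F)$, and let $j:U\to X$ be a morphism. Define
\[
\chi_{X,U}=s^*j_*:\Ss(U)\longrightarrow\Ss(F).
\]
This functor is lax symmetric monoidal and preserves colimits. By (S1) and (S4),
\begin{equation}\label{eq:linear}
A\wedge\chi_{X,U}(Y)\simeq\chi_{X,U}(A_U\wedge Y)\qquad\text{for all }A\in\Ss(F).
\end{equation}
A morphism of triples $(X',U',s')\to(X,U,s)$ induces a base change map $\chi_{X,U}(Y)\to\chi_{X',U'}(Y_{U'})$. When $Y$ is a ring spectrum, this map preserves units. For a place $V$, we write $\chi_V:\Ss(F')\to\Ss(F)$ for the functor attached to $\Spec F'\to\Spec V$ and the closed point.

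\begin{defn}
Let $\Jj_V$ be the collection of torsion spectra $Z$ over $F'$ such that $\chi_V(H\wedge Z\wedge Y)\simeq0$ for all $Y\in\Ss(F')$.
\end{defn}

This is a thick tensor ideal of $\Ss(F')^c$. We will show that each $\Jj_V$ is small, in that it is compatible with every prime over $F$. On the other hand, any two of these ideals together generate the cone of a Bott map.

\subsection{Lifting primes along a place}

\begin{lemma}\label{lem:curve}
Let $B$ be a smooth connected curve over $F$, let $s\in B(F)$, and let $B^\circ\subseteq B\smallsetminus\{s\}$ be a nonempty open subset. Then $\chi=\chi_{B,B^\circ}$ takes dualizable objects to compact objects, and $S^0$ is a retract of $\chi(S^0)$.
\end{lemma}
\begin{proof}
We may replace $B$ by its smooth compactification. Let $f:B^\circ\to\Spec F$ be the structure map, and let $Y$ be dualizable, hence compact. By localization, the cone of $f_!Y\to f_*Y$ is the direct sum of the objects $t^*j_*Y$, where $t$ runs over $B\smallsetminus B^\circ$. One of these is $\chi(Y)$. The object $f_!Y$ is compact, being $f_\sharp$ of a Thom twist of $Y$. The object $f_*Y\simeq(f_\sharp Y^\vee)^\vee$ is compact by (S4). So $\chi(Y)$ is compact.

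Localization and purity give a cofiber sequence $S^{-1-\alpha}\to S^0\to\chi(S^0)$. The first map is null by Morel's connectivity theorem.
\end{proof}

\begin{prop}\label{prop:lift}
Let $\Pp$ be a prime of $\Ss(F)^c$ and let $V$ be a place of $F'/F$. There is a prime of $\Ss(F')^c$ which lies over $\Pp$ and contains $\Jj_V$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:exist}, it suffices to show that $\langle\Jj_V,i^*\Pp\rangle$ contains no object $i^*A$ with $A\notin\Pp$. So suppose that
\begin{equation}\label{eq:member}
i^*A\in\langle Z,i^*P\rangle
\end{equation}
for some $A\in\Ss(F)^c$, $Z\in\Jj_V$ and $P\in\Pp$. We will prove that $A\in\Pp$ by restricting to a curve.

Consider the triples $(X,U,s)$ in which $X$ is the spectrum of a finitely generated $F$-subalgebra of $V$ other than $F$, the subscheme $U\subseteq X$ is a nonempty affine open, and $s$ is the image of the closed point of $\Spec V$. They form a cofiltered system with $\lim X=\Spec V$ and $\lim U=\Spec F'$. The relation \eqref{eq:member} is witnessed by finitely many compact objects, maps and homotopies. By (S3), we may thus choose a triple such that $Z$ descends to a dualizable object $Z_U$ killed by a power of $p$, and such that
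\begin{equation}\label{eq:memberU}
A_U\in\langle Z_U,P_U\rangle.
\end{equation}

Let $R$ be the ring spectrum $H\wedge Z_U\wedge Z_U^\vee$ over $U$. Testing against compact generators and using (S3) shows that the pushforward of $R_{F'}$ to $\Spec V$ is the colimit, over finer triples $(X',U',s')$, of the pullbacks to $\Spec V$ of the pushforwards of $R_{U'}$ to $X'$. Restricting to the closed point gives
\[
\operatorname*{colim}\ \chi_{X',U'}(R_{U'})\simeq\chi_V(R_{F'}).
\]
The right side vanishes because $Z\in\Jj_V$. Since $S^0$ is compact, the unit is already null in one term of the colimit. After refining our triple, we may assume that the unit of $\chi_{X,U}(R)$ is null.

Choose an irreducible curve in $X$ which passes through $s$ and meets $U$. Let $B$ be its normalization, choose a point of $B$ over $s$, and let $B^\circ$ be the preimage of $U$ with that point removed. Write $\chi=\chi_{B,B^\circ}$, and write $Z^\circ$ for the pullback of $Z_U$ to $B^\circ$. The base change map shows that the unit of the ring spectrum $\chi(R_{B^\circ})$ is null. By \eqref{eq:linear}, this means that
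\[
H\wedge\chi\bigl(Z^\circ\wedge (Z^\circ)^\vee\bigr)\simeq0.
\]
By Lemma \ref{lem:curve}, the ring spectrum $\chi(Z^\circ\wedge (Z^\circ)^\vee)$ is a torsion spectrum. So it vanishes by Theorem \ref{thm:cons}. For every $Y\in\Ss(B^\circ)$, the object $\chi(Z^\circ\wedge Y)$ is a module over it, and therefore vanishes too.

Let $\mathscr{L}\subseteq\Ss(F)$ be the localizing tensor ideal generated by $P$. The objects which $\chi$ sends into $\mathscr{L}$ form a thick subcategory. It contains every $Z^\circ\wedge Y$, as we have just seen, and it contains every $P_{B^\circ}\wedge Y$ by \eqref{eq:linear}. By \eqref{eq:memberU} it contains $A_{B^\circ}$. Thus $A\wedge\chi(S^0)\in\mathscr{L}$, and Lemma \ref{lem:curve} gives $A\in\mathscr{L}$. The compact objects of $\mathscr{L}$ are exactly those of $\langle P\rangle$ \cite[Lemma 2.2]{Nee}. Hence $A\in\Pp$.
\end{proof}

\subsection{Degenerating isogenies}
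For an elliptic curve $E$ with a nonzero invariant differential $\omega$, let $\Delta(E,\omega)$ be the discriminant. It satisfies $\Delta(E,\lambda\omega)=\lambda^{-12}\Delta(E,\omega)$. For an isogeny $\varphi:E\to E'$ of degree $p$ over $F'$, consider the classical modular unit
\[
h(\varphi)=\frac{\Delta(E,\varphi^*\omega')}{\Delta(E',\omega')}\in (F')^\times.
\]
It does not depend on $\omega'$. Since $\hat\varphi\varphi=p$, we have
\begin{equation}\label{eq:dual}
h(\varphi)h(\hat\varphi)=p^{-12}.
\end{equation}

\begin{lemma}\label{lem:modular}
\begin{enumerate}[(a)]
\item Every element of $(F')^\times$ is equal to $h(\varphi)$ for some $\varphi$.
\item Let $V$ be a place with $h(\varphi)\in\mm_V$. Then $\varphi$ extends to a finite \'etale map $\Ee\to\Ee'$ of proper, finitely presented $V$-schemes which is a Nisnevich cover on closed fibers.
\end{enumerate}
\end{lemma}
\begin{proof}
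Put $N=p^2$, and let $X(N)$ be the smooth projective modular curve of full level $N$ over $F$. By \cite{DR}, it carries a universal generalized elliptic curve, on which $(\ZZ/N)^2$ acts by translations. The fibers at the cusps are N\'eron $N$-gons, and formally near a cusp the family is a Tate curve. Fix a subgroup $C\subset(\ZZ/N)^2$ of order $p$. Applied to the quotient by $C$, the invariant $h$ defines a rational function on $X(N)$ which is invertible away from the cusps.

Near a cusp write the curve as $\Gm/q^{\ZZ}$; its discriminant is $q\prod_n(1-q^n)^{24}$. If $C$ lies in the identity component of the polygon, then $C=\mu_p$ and the quotient is $\Gm/q^{p\ZZ}$. In this case $h$ is a unit times $q^{1-p}$ and has a pole. Otherwise $C$ is generated by a $p$-th root $q_1$ of $q$, and the quotient is $\Gm/q_1^{\ZZ}$. In this case $h$ is a unit times $q_1^{p-1}$ and has a zero. In particular $h$ is nonconstant, and the preimage of $\{0,\infty\}$ is the set of cusps. This proves (a).

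For (b), choose a level structure on $E$ which identifies $\ker\varphi$ with $C$. The resulting $F'$-point of $X(N)$ extends to a $V$-point. Let $\Ee$ be the pullback of the universal curve, which is projective over $V$. Since $h(\varphi)\in\mm_V$, the closed point maps to a zero of $h$. So the closed fiber of $\Ee$ is a polygon, and $C$ permutes its components and its nodes freely by rotation. The fixed locus of $C$ is closed in $\Ee$ and misses the closed fiber, so it is empty. Thus $\Ee\to\Ee'=\Ee/C$ is finite \'etale and extends $\varphi$. On closed fibers all its residue field extensions are trivial: the closed points are $F$-rational, and the generic points are permuted freely.
\end{proof}

\begin{prop}\label{prop:vanish}
Let $V$ be a place with $h(\varphi)\in\mm_V$. Then $\chi_V(\Sigma^\infty D_\varphi\wedge Y)\simeq0$ for all $Y\in\Ss(F')$.
\end{prop}
\begin{proof}
The objects $T$ such that $\chi_V(T\wedge Y)\simeq0$ for all $Y$ form a localizing tensor ideal. By Lemma \ref{lem:bar}, it suffices to show that $T_\varphi$ is such an object.

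Take $\Ee\to\Ee'$ as in Lemma \ref{lem:modular}. Let $\Tt\in\Ss(\Ee')$ be the cone of the map from the colimit of the suspension spectra of its \v{C}ech nerve to the unit. The terms of the \v{C}ech nerve are finite \'etale over $\Ee'$, so $\Tt$ is a colimit of dualizable objects. Let $\tilde\j:E'\to\Ee'$ and $\tilde s:\Ee'_0\to\Ee'$ be the inclusions of the generic and closed fibers, and let $f:E'\to\Spec F'$ and $f_0:\Ee'_0\to\Spec F$ be their structure maps. By Nisnevich descent,
\[
\tilde s^*\Tt\simeq0.
\]
By (S2) and the triviality of the tangent bundle of $E'$, we have
\[
T_\varphi\simeq f_\sharp\tilde\j^*\Tt\simeq S^{1+\alpha}\wedge f_*\tilde\j^*\Tt.
\]
Put $Y'=S^{1+\alpha}\wedge Y$. The projection formula for $f$, proper base change for $\Ee'\to\Spec V$, and (S1) for $\tilde\j$ give in turn
\begin{align*}
\chi_V(T_\varphi\wedge Y)&\simeq s^*j_*f_*(\tilde\j^*\Tt\wedge f^*Y')\\
&\simeq f_{0*}\tilde s^*\tilde\j_*(\tilde\j^*\Tt\wedge f^*Y')\\
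&\simeq f_{0*}\bigl(\tilde s^*\Tt\wedge\tilde s^*\tilde\j_*f^*Y'\bigr)\simeq0.\qedhere
\end{align*}
\end{proof}

\begin{corollary}\label{cor:sign}
Let $Z$ and $Z'$ be attached to an isogeny $\varphi$ over $F'$ as in Proposition \ref{prop:factor}, and let $V$ be a place. If $h(\varphi)\in\mm_V$, then $Z\in\Jj_V$. If $h(\varphi)^{-1}\in\mm_V$, then $Z'\in\Jj_V$.
\end{corollary}
\begin{proof}
Combine Propositions \ref{prop:factor}(b) and \ref{prop:vanish}. In the second case $h(\hat\varphi)\in\mm_V$ by \eqref{eq:dual}.
\end{proof}

\begin{prop}\label{prop:separate}
Let $V\ne V'$ be places of $F'/F$. Every prime of characteristic $p$ which contains both $\Jj_V$ and $\Jj_{V'}$ is topological.
\end{prop}
\begin{proof}
By Lemmas \ref{lem:places}(b) and \ref{lem:modular}(a), there is an isogeny $\varphi$ with $h(\varphi)\in\mm_V$ and $h(\varphi)^{-1}\in\mm_{V'}$. By Corollary \ref{cor:sign}, the prime contains both $Z$ and $Z'$. So it contains the cone of a Bott map, and Proposition \ref{prop:top} applies.
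\end{proof}

\section{The fibers of base change}\label{sec:fibers}

We now assemble the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) is Corollary \ref{cor:rigid}. For a place $V$, let $\Sigma_V\subseteq\Spc(\SH(F')^c)$ be the set of non-topological primes of characteristic $p$ which contain $\Jj_V$. These sets are pairwise disjoint by Proposition \ref{prop:separate}.

Suppose that $\Pp$ is not topological. By Proposition \ref{prop:lift} and Corollary \ref{cor:rigid}, every $\Sigma_V$ meets the fiber over $\Pp$. The fiber therefore has cardinality $2^{|F'|}$, by Lemma \ref{lem:places}(a) and \eqref{eq:bound}.

The definition of $\Sigma_V$ involves no choices. So $\Aut(F'/F)$ permutes these sets in the same way as it permutes the places. An automorphism which fixes the fiber pointwise must then fix every place, and is trivial by Lemma \ref{lem:places}(c).
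\end{proof}

Non-topological primes exist in every characteristic $p$ invertible in $F$. Indeed, $M(\cone\beta)\ne0$ for a Bott map $\beta$, because $\ZZ/p[1]\not\simeq\ZZ/p(1)[1]$. Since $M(\eta)=0$, it follows that
\begin{equation}\label{eq:nonzero}
\cone(\beta)\wedge\cone(\eta)\not\simeq0.
\end{equation}
A prime which does not contain this torsion spectrum has characteristic $p$ and is not topological.

\begin{proof}[Proof of Corollary \ref{cor:never}]
The algebraically closed case follows from Theorem \ref{thm:main} and the preceding paragraph. Suppose that $F$ and $F'$ are real closed, and apply that case to $F(\sqrt{-1})\subsetneq L=F'(\sqrt{-1})$. In view of \eqref{eq:bound}, it suffices to show that $\Spc(\SH(L)^c)\to\Spc(\SH(F')^c)$ is at most two-to-one.

Let $f:\Spec L\to\Spec F'$ be the projection and let $\sigma$ be conjugation. The functor $f_*\simeq f_\sharp$ preserves compact objects, and $f^*f_*X\simeq X\oplus\sigma X$. Hence the image of a prime $\Qq$ determines the ideal $\Qq\cap\sigma\Qq$. A prime containing an intersection of two ideals contains one of them. So if $\Qq_1$ and $\Qq_2$ have the same image, then $\Qq_1\supseteq\sigma^m\Qq_2\supseteq\sigma^n\Qq_1$ for some $m$ and $n$. As $\sigma$ has finite order, these inclusions are equalities.
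\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cell}]
Let $F_0\subsetneq F$ be the algebraic closure of the prime field. Base change from $F_0$ to $F$ is fully faithful on torsion spectra \cite[Theorem 1.1]{RO}. Its essential image is thus a thick subcategory containing every $S^{m+n\alpha}/p$, and so it contains $X/p$ for every $X\in\Cc(F)$. Consequently, two primes of characteristic $p$ with the same image in $\Spc(\SH(F_0)^c)$ have the same restriction to $\Cc(F)$.

Every prime of $\Cc(F)$ is the restriction of a prime $\Qq$ of $\SH(F)^c$, because $\Cc(F)$ is a rigid full subcategory \cite[Theorem 1.3]{BalSurj}. Suppose that the characteristic is $p$. The cone of a Bott map is cellular, so by Proposition \ref{prop:top} the prime $\Qq$ is topological if and only if its restriction is. In that case $\Qq$ is determined by the constant spectra it contains, and these are cellular. Otherwise, apply Theorem \ref{thm:main} to $F_0\subsetneq F$ and the image of $\Qq$. It produces $2^{|F|}$ primes with the same restriction as $\Qq$. This proves (1).

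The map $\rho^\bullet$ factors through $\Spc(\Cc(F))$. So for (2) it suffices to find a non-topological prime of the appropriate characteristic in each of the two fibers. The only homogeneous prime of $K^{MW}_*(F)$ containing $p$ and $\eta$ is $([F^\times],\eta,p)$, since $F^\times$ is divisible. Any prime not containing the object \eqref{eq:nonzero} therefore lies over it. The fiber over $([F^\times],2)$ is nonempty by \cite[Theorem 1.1]{HO}. Its points have characteristic $2$ and contain $\cone(\eta)$. They are not topological, because $\RE(\eta)$ is nilpotent.
\end{proof}

We record three further consequences. Classically, countably many finite spectra suffice to tell all primes apart. Over $\CC$, no countable collection identifies even one non-topological prime of positive characteristic.

\begin{corollary}\label{cor:test}
Let $F$ be uncountable and algebraically closed, and let $\mathcal{X}$ be a set of fewer than $|F|$ objects of $\SH(F)^c$. For every non-topological prime $\Pp$ of characteristic $p$, there are $2^{|F|}$ primes which contain exactly the same members of $\mathcal{X}$ as $\Pp$ does.
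\end{corollary}
\begin{proof}
The objects of $\mathcal{X}$ descend to an algebraically closed subfield of cardinality less than $|F|$. Apply Corollary \ref{cor:rigid} and Theorem \ref{thm:main} to this subfield.
\end{proof}

\begin{corollary}\label{cor:recover}
Let $F$ and $F'$ be algebraically closed fields of the same characteristic, with $F$ uncountable. Then $\Spc(\SH(F)^c)$ and $\Spc(\SH(F')^c)$ are homeomorphic if and only if $F\cong F'$.
\end{corollary}
\begin{proof}
Over any infinite field, the number of quasi-compact opens of the spectrum is at most the cardinality of the field. By Steinitz's theorem, it suffices to prove equality for uncountable algebraically closed $F$.

Let $F_0$ be the algebraic closure of the prime field, and let $(t_k)$ be a transcendence basis of $F/F_0$. It has cardinality $|F|$. Choose isogenies $\varphi_k$ with $h(\varphi_k)=t_k$, and let $Z_k,Z_k'$ be the associated torsion spectra. For each $k$ there is a place $V$ of $F/F_0$ whose maximal ideal contains $t_k$ and all $t_m^{-1}$ with $m\ne k$. The set $\Sigma_V$ is nonempty. By Corollary \ref{cor:sign}, a prime in it contains $Z_k$ and all $Z'_m$ with $m\ne k$. Not being topological, it contains no $Z_m$ with $m\ne k$. So the opens $U(Z_k)$ are pairwise distinct.
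\end{proof}

\begin{corollary}\label{cor:aut}
Let $F$ be algebraically closed of characteristic zero, with $F\ne\overline{\QQ}$. Then $\Aut(F)$ acts faithfully on $\Spc(\SH(F)^c)$.
\end{corollary}
\begin{proof}
The group $\Aut(F)$ preserves $\overline{\QQ}$. It permutes the places of $F/\overline{\QQ}$, and with them the nonempty disjoint sets $\Sigma_V$. So it is enough to show that every $g\neq1$ moves a place. The transcendental elements generate $F$, so $g(y)\ne y$ for some transcendental $y$. The variety $\Spec\overline{\QQ}[y,g(y),(g(y)-y)^{-1}]$ dominates the $y$-line, and hence has a point at which $y$ takes an integer value $n$. Extend this point to a place $V$. Then $y-n\in\mm_V$ but $g(y-n)\notin\mm_V$.
\end{proof}

\section{Questions}\label{sec:q}

We close with the cases that Theorem \ref{thm:main} leaves open.

\begin{question}
Does every prime of characteristic zero lift uniquely along an extension of algebraically closed fields?
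\end{question}

This would follow from a positive answer to \cite[Question 7.3]{HO}, which asks whether the rational spectrum is a point. Our objects $Z$ and $Z'$ are torsion and give no information here. The question is closely related to Ayoub's conjecture that nearby cycles are conservative on rational motives \cite{AyCons}.

\begin{question}
Let $F$ be algebraically closed of characteristic $\ell>0$. Does any prime of characteristic $\ell$ lift uniquely to all algebraically closed extensions?
\end{question}

There is no Bott map in this case, so Theorem \ref{thm:main} suggests that the answer is no.

\begin{question}
Which primes lift uniquely along a given extension of real closed fields?
\end{question}

The proof of Corollary \ref{cor:never} deals only with primes that come from the algebraic closure. For the others, the answer may depend on the extension. For example, $\RR$ has no nontrivial valuation which is trivial on $\overline{\QQ}\cap\RR$ and has formally real residue field, so Section \ref{sec:places} has no direct analogue for that extension.

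\end{document}
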